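\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Bang's problem and the momenta of billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akopyan, Karasev, and Petrov proved that a closed billiard trajectory in a convex body $K\subset\mathbb R^n$ has length at least $1+1/n$ in the norm with unit ball $K-K$. We derive this from the reflection rule by one summation by parts and Carath\'eodory's theorem. The argument needs no smoothness and also bounds the Hofer--Zehnder capacity of $K\times (K-K)^\circ$.

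We also give short direct proofs of two related results of the same authors: the estimate in Bang's problem for almost parallel planks, which we obtain with the sharp constant $1$, and the lower bound for the oscillation of a function on a convex body.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bang's problem and the billiard estimate}

A \emph{plank} is the closed region between two parallel hyperplanes. Answering a question that goes back to Tarski, Bang~\cite{bang} showed that planks covering a convex body $K\subset\mathbb R^n$ have total Euclidean width no less than the minimal width of $K$. He conjectured that the total width is at least $1$ when it is measured in the norm whose unit ball is the difference body $K-K$. Ball~\cite{ball} confirmed this for centrally symmetric $K$; a short proof was recently found by Akopyan and Polyanskii~\cite{ap}. For arbitrary $K$ the conjecture is open, and Bakaev and Yehudayoff~\cite{by} have proved the lower bound $2/(1+\sqrt n)$.

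Akopyan, Karasev, and Petrov~\cite{akp} connected this problem with symplectic geometry. Their main estimate~\cite[Theorem~3.6]{akp} says that closed billiard trajectories in $K$ have length at least $1+1/n$ in the same norm, or, in terms of the Hofer--Zehnder capacity,
\begin{equation}
\label{eq:capacity}
c_{HZ}\bigl(K\times (K-K)^\circ\bigr)\ge 1+\frac1n.
\end{equation}
From this they deduced that a covering of $K$ by ``almost parallel'' planks has total width at least $\frac{n+1}{2n}$.

The proof in~\cite{akp}, which is the only one known to us, rests on two auxiliary results. The first is the variational characterization of shortest billiard trajectories due to D.~Bezdek and K.~Bezdek~\cite{bb}, extended to arbitrary norms in~\cite[Theorem~2.1]{abks}. It provides a shortest trajectory that has at most $n+1$ vertices and fits into no smaller homothet of $K$. The second~\cite[Lemma~3.8]{akp} states that a connected graph of length $h$ fits into a translate of $hK$. It is applied to the shortest trajectory with its longest edge deleted.

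\subsection{Momenta instead of homothets}

The purpose of this note is a proof that uses neither of these results, and involves no minimization and no covering by homothets. We take any closed trajectory, of length $L$, and look at its momenta. Summation by parts shows that any two momenta are at distance at most $L$ in the dual norm. Since the trajectory closes up, some two of them are at distance at least $1+1/n$.

Both steps have classical sources. The summation by parts is the identity behind the symmetry between positions and momenta in Minkowski billiards, see~\cite{gt} and~\cite[Section~3.2]{abks}. The second step is the standard averaging argument for Bohnenblust's inequality~\cite{bohn}, which bounds the circumradius of a set in a normed space by $\frac{n}{n+1}$ times its diameter; discarding the largest of $n+1$ terms is also the last step in~\cite{akp}. What we add is the observation that the set of momenta has diameter at most $L$, and that this alone gives the sharp estimate.

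\subsection{Organization of the paper}

In Section~\ref{sec:billiards} we recall the reflection rule and prove the billiard estimate (Theorem~\ref{thm:main}). We then show that the same argument gives the bound $2+2/n$ of~\cite{abks} and the capacity bound~\eqref{eq:capacity}.

The other two sections are independent of it. In Section~\ref{sec:planks} we prove Bang's conjecture for almost parallel planks. In Section~\ref{sec:oscillation} we deduce the oscillation inequality~\cite[Theorem~6.3]{akp} from Schauder's fixed point theorem.

\section{Billiards and capacity}
\label{sec:billiards}

\subsection{The reflection rule}

Let $V=\mathbb R^n$, with dual space $V^*$ and pairing $\langle\cdot,\cdot\rangle$, and let $K\subset V$ be a convex body, that is, a compact convex set with nonempty interior. For a norm $\|\cdot\|$ on $V$ with unit ball $B$, the dual norm $\|\cdot\|_*$ has unit ball $B^\circ\subset V^*$. Except in Section~\ref{sec:norms}, we always take $B=K-K$, so that
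\[
\|p\|_*=\max_{x,y\in K}\langle p,x-y\rangle .
\]

\begin{definition}
\label{def:billiard}
A \emph{closed billiard trajectory} in $K$ is a cyclic sequence $q_1,\ldots,q_m\in\partial K$, with $q_i\ne q_{i-1}$, for which there are \emph{momenta} $p_1,\ldots,p_m\in\partial B^\circ$ such that for all $i$ modulo $m$
\begin{align}
\langle p_i,q_i-q_{i-1}\rangle&=\|q_i-q_{i-1}\|,\label{eq:momentum}\\
\langle p_i-p_{i+1},q_i\rangle&\ge\langle p_i-p_{i+1},x\rangle\quad\text{for all }x\in K.\label{eq:reflection}
\end{align}
Its \emph{length} is $L=\sum_i\|q_i-q_{i-1}\|$.
\end{definition}

When $K$ and the norm are smooth, $p_i$ is the differential of the norm at $q_i-q_{i-1}$, and~\eqref{eq:reflection} says that $p_i-p_{i+1}$ is a non-negative multiple of the outer normal to $K$ at $q_i$. This is the usual reflection rule, see~\cite[(2.1)]{abks}. The definition also makes sense without smoothness. Trajectories gliding along $\partial K$ are treated in Section~\ref{sec:capacity}.

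\subsection{The billiard estimate}

The following theorem is stated in~\cite{akp} for smooth strictly convex bodies.

\begin{theorem}[Akopyan, Karasev, Petrov]
\label{thm:main}
For any convex body $K\subset\mathbb R^n$ and the norm with unit ball $K-K$, every closed billiard trajectory in $K$ has length $L\ge 1+\frac1n$.
\end{theorem}

\begin{proof}
By~\eqref{eq:momentum} and summation by parts,
\[
L=\sum_i\langle p_i,q_i-q_{i-1}\rangle=\sum_i\langle p_i-p_{i+1},q_i\rangle .
\]
Fix $j\ne k$ and $x,y\in K$. In the last sum replace $q_i$ by $x$ for $i=j,\ldots,k-1$ (cyclically) and by $y$ for all other $i$. By~\eqref{eq:reflection} the sum does not increase, and now it telescopes:
\begin{equation}
\label{eq:diameter}
\langle p_j-p_k,x-y\rangle\le L\qquad\text{for all }x,y\in K.
\end{equation}

The unit velocities $e_i=(q_i-q_{i-1})/\|q_i-q_{i-1}\|$ lie in $K-K$ and satisfy $\langle p_i,e_i\rangle=1$. The trajectory is closed, so their convex hull contains the origin. By Carath\'eodory's theorem, $\sum_i\alpha_ie_i=0$ for some $\alpha_i\ge0$ with sum $1$, at most $n+1$ of which are nonzero. Choose $k$ with $\alpha_k\ge\frac1{n+1}$. Then~\eqref{eq:diameter} gives
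\begin{equation}
\label{eq:average}
1=\sum_i\alpha_i\langle p_i,e_i\rangle=\sum_{i\ne k}\alpha_i\langle p_i-p_k,e_i\rangle\le(1-\alpha_k)L\le\frac{n}{n+1}\,L,
\end{equation}
as required.
\end{proof}

\begin{example}
The constant is sharp, as shown by the following trajectory, given in~\cite{akp} with a reference to Nir~\cite{nir}. Let $K$ be a simplex with vertices $z_i$, indexed modulo $n+1$, and let $q_i$ be the centroid of the facet opposite to $z_i$. Then $q_i-q_{i-1}=(z_{i-1}-z_i)/n$ has norm $1/n$, so $L=1+1/n$. For $p_i$ take the linear part of the affine function $f_i$ with $f_i(z_{i+r})=r/n$ for $r=0,\ldots,n$. Then $\|p_i\|_*=1$ and~\eqref{eq:momentum} holds. The difference $f_i-f_{i+1}$ equals $-1$ at $z_i$ and $1/n$ at all other vertices, which gives~\eqref{eq:reflection}.
\end{example}

\subsection{Arbitrary norms}
\label{sec:norms}

Now let $B$ be any convex body with the origin in its interior, and let $\|\cdot\|$ be the possibly non-symmetric norm with unit ball $B$. For $B=K$, Akopyan, Balitskiy, Karasev, and Sharipova~\cite[Theorem~4.1]{abks} proved that $L\ge2+2/n$. The resemblance between this result and Theorem~\ref{thm:main} is pointed out in~\cite{akp}, where no implication between them was found. They are the cases $\lambda=1$ and $\lambda=2$ of one inequality.

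\begin{theorem}
\label{thm:norms}
If $B-B\subseteq\lambda(K-K)$ with $\lambda>0$, then every closed billiard trajectory in $K$ for the norm with unit ball $B$ has length $L\ge\frac1\lambda\left(2+\frac2n\right)$.
\end{theorem}

\begin{proof}
The proof of~\eqref{eq:diameter} did not use the choice of the norm. Take $e_i\in B$ and $\alpha_i$ as before. Since $e_i-e_j\in\lambda(K-K)$, we have $\langle p_i-p_j,e_i-e_j\rangle\le\lambda L$. We sum these inequalities with weights $\alpha_i\alpha_j$, as in the usual proof of Jung's theorem~\cite{jung}. The mixed terms vanish because $\sum_i\alpha_ie_i=0$, and so
\[
2=\sum_{i,j}\alpha_i\alpha_j\langle p_i-p_j,e_i-e_j\rangle\le\lambda L\sum_{i\ne j}\alpha_i\alpha_j=\lambda L\Bigl(1-\sum_i\alpha_i^2\Bigr)\le\lambda L\,\frac n{n+1}.
\]
The last step is the Cauchy--Schwarz inequality for the at most $n+1$ nonzero weights.
\end{proof}

\subsection{The capacity of the Lagrangian product}
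\label{sec:capacity}

We return to $B=K-K$. To obtain~\eqref{eq:capacity} we only need the standard fact that the Hofer--Zehnder capacity of a convex body is the least action of a generalized closed characteristic on its boundary. For non-smooth bodies this is due to K\"unzle, and a proof is given by Artstein-Avidan and Ostrover~\cite[Proposition~2.7]{aao}.

For a product, with a suitable direction of time, this fact provides an absolutely continuous loop $(q,p):\mathbb R/\mathbb Z\to K\times B^\circ$ such that, for almost all $t$, the vector $\dot q(t)$ lies in the outer normal cone of $B^\circ$ at $p(t)$, the covector $-\dot p(t)$ lies in the outer normal cone of $K$ at $q(t)$, and
\[
c_{HZ}(K\times B^\circ)=\int_0^1\langle p,\dot q\rangle\,dt>0.
\]
The two inclusions mean that almost everywhere
\begin{equation}
\label{eq:characteristic}
\langle p,\dot q\rangle=\|\dot q\|,\qquad \langle-\dot p,q\rangle\ge\langle-\dot p,x\rangle\quad\text{for all }x\in K.
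\end{equation}
These are the continuous forms of~\eqref{eq:momentum} and~\eqref{eq:reflection}, and gliding trajectories satisfy them too.

\begin{corollary}
Let $K\subset\mathbb R^n$ be a convex body. If an absolutely continuous loop in $K\times(K-K)^\circ$ satisfies~\eqref{eq:characteristic} and $L=\int_0^1\|\dot q\|\,dt$ is positive, then $L\ge1+\frac1n$. In particular, \eqref{eq:capacity} holds.
\end{corollary}

\begin{proof}
For $s\le t\le s+1$ and $x,y\in K$, integration by parts gives the analogue of~\eqref{eq:diameter}:
\[
L=\int_s^{s+1}\langle-\dot p,q\rangle\ge\int_s^t\langle-\dot p,x\rangle+\int_t^{s+1}\langle-\dot p,y\rangle=\langle p(s)-p(t),x-y\rangle .
\]
Let $Z$ be the closure of the set of pairs $(p(t),\dot q(t)/\|\dot q(t)\|)$, taken over those $t$ for which~\eqref{eq:characteristic} holds and $\dot q(t)\neq0$. This is a compact set. For each $(p',e)\in Z$, the covector $p'$ is a value of $p$, the vector $e$ lies in $K-K$, and $\langle p',e\rangle=1$.

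The mean of $\dot q/\|\dot q\|$ with respect to the probability measure $\|\dot q\|\,dt/L$ is zero. Hence the origin lies in the convex hull of the projection of $Z$ to $V$. Carath\'eodory's theorem gives at most $n+1$ pairs $(p_i,e_i)\in Z$ and a convex combination $\sum_i\alpha_ie_i=0$, and~\eqref{eq:average} applies without change.
\end{proof}

\section{Bang's problem for almost parallel planks}
\label{sec:planks}

Write the planks as $P_i=\{x: s_i\le\langle\nu_i,x\rangle\le s_i+w_i\}$ with $\|\nu_i\|_*=1$. Then $w_i$ is the width of $P_i$ in the norm with unit ball $K-K$. Following~\cite{akp}, call the planks \emph{almost parallel} if the signs of the $\nu_i$ can be chosen so that
\begin{equation}
\label{eq:parallel}
\Bigl\|\sum_ic_i\nu_i\Bigr\|_*\ge1\quad\text{whenever all }c_i\ge0\text{ and some }c_i=1.
\end{equation}

\begin{theorem}
\label{thm:planks}
If almost parallel planks $P_1,\ldots,P_N$ cover a convex body $K\subset\mathbb R^n$, then $\sum_iw_i\ge1$.
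\end{theorem}

In~\cite[Corollary~3.7]{akp} the bound $\frac{n+1}{2n}$ is obtained from~\eqref{eq:capacity} by means of the displacement energy. The constant $1$ is not stated there, although it can be extracted from~\cite[Theorem~6.3]{akp}. Our proof is direct. As in Bang's method~\cite{bang}, we look for an uncovered point in a Minkowski sum of two-point sets.

\begin{proof}
Fix $i$. By~\eqref{eq:parallel}, the convex set $\{\nu_i+\sum_{j\ne i}c_j\nu_j: c_j\ge0\}$ misses the interior of $(K-K)^\circ$. By separation, there is a unit vector $e_i$ on which every element of this set takes a value at least $1$. Taking all $c_j=0$, and then letting one $c_j$ tend to infinity, we get
\[
\langle\nu_i,e_i\rangle\ge1,\qquad\langle\nu_j,e_i\rangle\ge0\quad\text{for all }j.
\]
Write $e_i=b_i-a_i$ with $a_i,b_i\in K$.

Suppose that $\sum_iw_i<1$, and choose $t_i>w_i$ with $\sum_it_i=1$. For $S\subseteq\{1,\ldots,N\}$ put
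\[
x_S=\sum_{i\in S}t_ib_i+\sum_{i\notin S}t_ia_i\in K.
\]
Take an inclusion-maximal $S$ such that $\langle\nu_i,x_S\rangle>s_i+w_i$ for all $i\in S$; the empty set has this property. The point $x_S$ lies in some $P_j$, and necessarily $j\notin S$. Adding $j$ to $S$ moves the point by $t_je_j$. This decreases none of the functionals $\nu_i$ and increases $\nu_j$ by more than $w_j$. So $S\cup\{j\}$ has the same property, a contradiction.
\end{proof}

\section{The oscillation and the norm of the differential}
\label{sec:oscillation}

The next result is~\cite[Theorem~6.3]{akp}. Its original proof uses the covering dimension of the space of gradient trajectories, a theorem on the Alexandrov width, and the lemma on connected graphs. We replace these by Schauder's theorem~\cite{schauder}: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

\begin{theorem}[Akopyan, Karasev, Petrov]
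Let $K\subset\mathbb R^n$ be a convex body, and let $\|\cdot\|_*$ be dual to the norm with unit ball $K-K$. Then every $C^1$ function $F$ on $K$ satisfies
\[
\max_KF-\min_KF\ge\min_{x\in K}\|dF(x)\|_*.
\]
\end{theorem}

\begin{proof}
Denote the right hand side by $\mu$ and fix $\epsilon>0$. Each point of $K$ has a neighborhood in which $\langle dF(x),b-a\rangle>\mu-\epsilon$ for some fixed $a,b\in K$. A partition of unity then gives continuous maps $a,b:K\to K$ with $\langle dF(x),b(x)-a(x)\rangle>\mu-\epsilon$ for all $x\in K$.

The $1$-Lipschitz curves $\gamma:[0,1]\to K$ form a convex set $X$, which is compact in the uniform norm by the Arzel\`a--Ascoli theorem. Put
\[
(\Phi\gamma)(t)=\int_0^tb(\gamma(s))\,ds+\int_t^1a(\gamma(s))\,ds.
\]
This point is an average of points of $K$, and its derivative in $t$ lies in $K-K$. Thus $\Phi$ maps $X$ to itself, and it is continuous because $a$ and $b$ are uniformly continuous. A fixed point of $\Phi$ is a curve in $K$ with $\dot\gamma=b(\gamma)-a(\gamma)$. Along it,
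\[
F(\gamma(1))-F(\gamma(0))=\int_0^1\langle dF(\gamma),b(\gamma)-a(\gamma)\rangle\,dt>\mu-\epsilon.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
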